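\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random submatrices of arbitrary matrices and\\ sparse approximation without incoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every dictionary, however coherent or ill-conditioned, can be preconditioned so that a random subdictionary splits into small, nearly orthogonal blocks. The support may be drawn with arbitrary non-uniform probabilities. For supports of size $S$ and blocks of size $k$, the preconditioner discards no more than is lost by projecting out about $S^{1+1/k}$ random atoms, and this exponent is optimal. Consequently, for every dictionary and every $\alpha>0$, a polynomial time greedy algorithm approximates all signals on a typical support to any fixed relative accuracy with $S^{1+\alpha}$ atoms, up to logarithmic factors. The same number of samples suffices for sparse regression with an arbitrary design and for compressed sensing with an arbitrary dictionary. In quasi-polynomial time the exponent becomes the optimal one, $1$. The best previous sample bound for arbitrary designs and random supports was of order $S^4$.
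\end{abstract}

\noindent\textbf{Keywords:} random submatrices, coherent dictionaries, preconditioning, sparse approximation, sparse regression

\section{Introduction}

\noindent\textbf{Motivation:}
Given a dictionary $\Phi=(\phi_1,\dots,\phi_K)\in\R^{d\times K}$ and a signal $y$, sparse approximation asks for a small set of columns, or atoms, whose span comes close to $y$. The problem is NP-hard \cite{nat}, and it remains hard when both the sparsity and the error are relaxed \cite{fkt}. Guarantees for efficient algorithms therefore rest on the subdictionaries $\Phi_I$ being well-conditioned.

Average case analysis asks this only of most supports $I$. It still assumes that $\Phi$ is incoherent and has moderate norm, because otherwise most subdictionaries can be arbitrarily close to singular. This excludes finely sampled Fourier and wavelet frames as well as designs with strongly correlated columns. One would like to know whether such assumptions are needed at all. Does a random support of size $S$, by itself, make the problem tractable with roughly $S$ atoms or $S$ measurements?

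The difficulty is cancellation. Suppose that $\phi$ and $\psi$ are orthonormal and that the atoms $\phi$ and $\phi+\tau\psi$ both belong to the support. Then $\psi$ is $2$-sparse, yet its inner product with either atom is at most $\tau$. If the dictionary consists of $d/2$ such pairs, a random support contains one of them as soon as $S\gg\sqrt d$. We will show that, apart from a subspace of low dimension, small groups of this kind are the only obstruction in any dictionary.

\medskip\noindent\textbf{Prior work:}
Tropp \cite{tr08} and Chr\'etien and Darses \cite{cd} bounded the conditioning of uniformly drawn subdictionaries in terms of the coherence and norm of $\Phi$. Ruetz and Schnass \cite{rs}, whose paper is our starting point, extended these bounds to Poisson and rejective sampling with unequal probabilities. They derived recovery guarantees for several algorithms and proposed preconditioners adapted to the probabilities. Schnass \cite{sc26} recently studied incoherent subdictionaries sampled from a coherent dictionary. In compressed sensing with redundant dictionaries one commonly assumes that $\Phi$ has a restricted isometry property \cite{rsv}, that the signal has compressible analysis coefficients \cite{cenr}, or that a near-optimal sparse approximation routine is available \cite{dnw}.

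For worst case supports and general matrices there are computational barriers. Under a small-set expansion hypothesis, the number of atoms used by an efficient algorithm has to grow essentially linearly with the restricted condition number \cite{lmw}. There is also low-degree evidence that efficient sparse regression with correlated Gaussian designs needs about $S^2$ samples \cite{bdt,kkmr}, although order $S\log K$ suffices for exhaustive search.

The closest work is by Chandrasekaran, Meka and Stavropoulos \cite{cms}. They gave the first polynomial time regression algorithm for an arbitrary design and a uniformly random support. It reaches prediction error $\eta$ at noise level $\sigma$, for all but a fraction $\eps$ of the supports, from
\begin{equation}\label{eq:cms}
O\big(\sigma^2S^4(\log\log\kappa)^2\log K/(\eta^2\eps)\big)
\end{equation}
samples, where $\kappa$ is a sparse condition number. The idea of using random sets of columns to remove the ill-conditioning of a random support is theirs. They also prove that preconditioners of their type must in general set aside order $S^2/\eps$ columns, which is a quadratic barrier for that approach.

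\medskip\noindent\textbf{Contribution:}
We prove a conditioning theorem for random submatrices that makes no assumption on the matrix. After preconditioning, a random support splits into nearly orthogonal blocks of at most $k$ atoms. Up to factors polynomial in $k$ and $\log(K/\eps)$, the price is that of projecting out $S(S/\eps)^{1/k}$ random atoms, and this trade-off is sharp. The quadratic barrier is the case $k=1$.

The theorem leads to a simple algorithm: start from a random set of atoms and greedily add $k$ atoms at a time. For fixed $k$ this takes polynomial time, replaces $S^4$ in \eqref{eq:cms} by $S^{1+1/k}$, removes the condition number and allows non-uniform supports. For $k\approx\log(S/\eps)$ the dependence on $S$ is linear up to logarithms. All guarantees hold simultaneously for all coefficients on the support. As in \cite{cms}, they concern approximation of the signal, with polynomial dependence on the accuracy. We do not obtain exact recovery, and in this generality the support need not be identifiable.

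There are two main ideas. The first is to precondition the span of a whole random support instead of the single atoms. The second is a second moment argument showing that this one condition controls groups of nearly dependent atoms of all sizes up to $k$ at once.

\medskip\noindent\textbf{Organisation:}
Section~\ref{sec:not} fixes the sampling models. Section~\ref{sec:main} contains the main theorem and its combinatorial ingredients. The algorithmic consequences are derived in Section~\ref{sec:app}, and the preconditioner is constructed in Section~\ref{sec:pre}. After a discussion in Section~\ref{sec:disc}, the appendix assembles the proof of the main theorem.

\section{Notation and setting}\label{sec:not}

Let $K\ge2$ and $[K]=\{1,\dots,K\}$. We write $A^*$ for the transpose, $\Id$ for the identity, $\preceq$ for the semidefinite order and $\|\cdot\|$ for the Euclidean and operator norms. For $T\subseteq[K]$, the symbols $\Phi_T$, $x_T$ and $B_{T,T}$ denote the restriction of the columns of $\Phi$, of the entries of $x$, and of the rows and columns of $B$. The orthogonal projection onto the column span of $\Phi_T$ is $P(\Phi_T)$, and
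\[
Q_T:=\Id-P(\Phi_T).
\]
For $a\in\R^K$ we abbreviate $a^T:=\prod_{i\in T}a_i$. This notation never means a transpose. The letter $C$ stands for absolute constants whose value may change. The atoms need not be normalised, distinct or non-zero.

\begin{definition}[Poisson and rejective sampling]
Let $p\in[0,1]^K$. A random set $I\subseteq[K]$ is a \emph{Poisson sample} with probabilities $p$ if it contains each $i$ independently with probability $p_i$. If $S=\sum_ip_i$ is an integer, a \emph{rejective sample} is a Poisson sample conditioned on $|I|=S$.
\end{definition}

These are the models of \cite{rs}. For $p_i=S/K$ a rejective sample is a uniformly random set of size $S$.

\begin{definition}[$k$-partition]
A \emph{$k$-partition} of $I$ is a partition of $I$ into blocks with at most $k$ elements each.
\end{definition}

\section{Main results}\label{sec:main}

We first state the theorem, draw the consequence used by our algorithm and show that its exponent is optimal. We then prove the two combinatorial lemmas behind it.

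\subsection{Block structure of random submatrices}

Fix $p\in[0,1]^K$ with $S=\sum_ip_i\ge1$, an integer $k\ge1$ and $\eps\in(0,1/2]$. With a sufficiently large absolute constant $C_1\ge1$, set
\begin{equation}\label{eq:L}
L:=C_1\,k^8\log^3(K/\eps)\,(S/\eps)^{1/k}.
\end{equation}
Throughout, $R$ denotes a Poisson sample with probabilities $\min\{1,Lp_i\}$.

\begin{theorem}\label{thm:main}
For every $\Phi\in\R^{d\times K}$ there is a matrix $A$ with $d$ columns and $\|A\|\le1$, depending only on $\Phi,p,k$ and $\eps$, with the following properties.
\begin{enumerate}
\item[(a)] Let $I$ be a Poisson or rejective sample with probabilities $p$. With probability at least $1-\eps$ there is a $k$-partition $\cF$ of $I$ such that for all $x\in\R^K$
\begin{equation}\label{eq:block}
\frac12\sum_{T\in\cF}\|A\Phi_Tx_T\|^2\le\|A\Phi_Ix_I\|^2\le\frac32\sum_{T\in\cF}\|A\Phi_Tx_T\|^2 .
\end{equation}
\item[(b)] With probability at least $1-\eps$ over $R$, we have for all $x\in\R^K$
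\begin{equation}\label{eq:dom}
\|Q_R\Phi x\|^2\le2\|A\Phi x\|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) says that after preconditioning, all substantial cancellation takes place inside the blocks. Part (b) says that $A$ retains, up to a constant, everything that survives the removal of about $LS$ random atoms.

\begin{proof}[Proof outline]
Let $J$ be a Poisson sample somewhat denser than $I$. We choose $\Psi=A\Phi$ so that $\E P(\Psi_J)$ has small norm (Lemma~\ref{lem:balance}). The equation that defines $\Psi$ also yields (b) (Lemma~\ref{lem:proj}).

To find the partition, we start from the singletons of $I$ and repeatedly merge two blocks whose spans are not nearly orthogonal. Lemma~\ref{lem:cluster} shows that the sets which can arise in this way have small total weight, so the merging is unlikely to go beyond size $k$. It also shows that their spans are spread evenly in space. Lemma~\ref{lem:split} lets us treat the blocks as if they were sampled independently. The tail bound of Ruetz and Schnass \cite{rs}, applied to matrices indexed by blocks, then turns pairwise near-orthogonality into \eqref{eq:block}. The full proof is in Appendix~\ref{app}.
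\end{proof}

\subsubsection{Special cases and optimality}

The preconditioner can be eliminated from the statement, so it never has to be computed.

\begin{corollary}\label{cor:main}
Let $\Phi$ be any matrix and $I$ a Poisson or rejective sample with probabilities $p$. With probability at least $1-3\eps$ we have $|R|\le3LS$, and there is a $k$-partition $\cF$ of $I$ such that
\begin{equation}\label{eq:key}
\sum_{T\in\cF}\|Q_R\Phi_Tx_T\|^2\le4\|\Phi_Ix_I\|^2\qquad\text{for all }x\in\R^K.
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{eq:dom} to each block, then use the left half of \eqref{eq:block} and $\|A\|\le1$. Since $\E e^{|R|}\le e^{(e-1)LS}$, Markov's inequality gives $\P(|R|>3LS)\le e^{-LS}\le\eps$.
\end{proof}

For $k=1$, inequality \eqref{eq:key} bounds the Gram matrix of $\Phi_I$ from below by a diagonal matrix, at the cost of about $S^2/\eps$ atoms. At the other extreme, $k=\lceil\log(S/\eps)\rceil$ gives $L\le C\log^{11}(K/\eps)$. The factor $(S/\eps)^{1/k}$ cannot be improved, even if the removed atoms are chosen deterministically.

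\begin{proposition}\label{prop:sharp}
For every $k\ge1$ and $\eps\in(0,1/2]$ there are dictionaries and uniform probabilities, with $S$ arbitrarily large, such that the following holds. For every fixed set $R'$ with
\[
|R'|\le\frac{S(S/\eps)^{1/k}}{16(k+1)},
\]
with probability greater than $\eps$ a Poisson sample $I$ has no $k$-partition satisfying \eqref{eq:key} for $R'$. This remains true if $4$ is replaced by any other constant.
\end{proposition}

\begin{proof}
Take $n\ge2$ mutually orthogonal copies of the group $e_1,\dots,e_k,-\sum_je_j$ in $\R^k$, and let $p_i=(4\eps/n)^{1/(k+1)}$. Then $S=(k+1)np_i$ and
\[
S(S/\eps)^{1/k}=(k+1)\big(4(k+1)\big)^{1/k}n\le8(k+1)n .
\]
So $R'$ misses at least $n/2$ groups. Each group is contained in $I$ with probability $4\eps/n$. Hence one of the missed groups is contained in $I$ with probability at least $1-e^{-2\eps}>\eps$. Let $x$ be its indicator vector, so that $\Phi_Ix_I=0$. A block $T$ meeting this group contains only part of it, and thus $Q_{R'}\Phi_Tx_T=\Phi_Tx_T\neq0$.
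\end{proof}

\subsection{Clusters of nearly dependent atoms}

In this subsection $\Psi$ is any matrix with $K$ columns, $\Pi_T:=P(\Psi_T)$, and $\mu\in(0,1]$ is a threshold.

\begin{definition}[Clusters]\label{def:cluster}
Two sets $T,T'\subseteq[K]$ \emph{collide}, written $T\sim T'$, if they are disjoint and $\|\Pi_T\Pi_{T'}\|>\mu$. \emph{Clusters} are defined recursively: every singleton is a cluster, and the union of two colliding clusters is a cluster. The family of clusters with at most $j$ elements is denoted by $\cT_j$.
\end{definition}

The span of a cluster can contain directions that are almost orthogonal to all of its atoms. A bound on $\sum_ip_i\Pi_{\{i\}}$ says nothing about such directions. One could try to precondition the clusters as well, but this changes which sets are clusters. The next lemma avoids the circularity, because its hypothesis does not mention clusters.

\begin{lemma}[Cluster bound]\label{lem:cluster}
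Let $J$ be a Poisson sample with probabilities $q$, and suppose that $\|\E\Pi_J\|\le\theta$, where $\theta\le\mu^2/(4k)$. Put $w=q/(16k^2)$. Then
\[
\Big\|\sum_{T\in\cT_k}w^T\,\Pi_T\Big\|\le2\theta,\qquad
\sum_{T\in\cT_k}w^T\le2\sum_{i}w_i,\qquad
\max_{T\in\cT_k}\ \sum_{T'\in\cT_k:\,T'\sim T}w^{T'}\le\frac12 .
\]
\end{lemma}

\begin{proof}
Let $N_j=\sum_{T\in\cT_j}w^T\Pi_T$. If $T\sim T'$, then $\tr(\Pi_T\Pi_{T'})\ge\|\Pi_T\Pi_{T'}\|^2>\mu^2$. Therefore $\|N_j\|\le2\theta$ implies, for every set $T$ with $|T|\le k$,
\begin{equation}\label{eq:nbr}
\sum_{T'\in\cT_j:\,T'\sim T}w^{T'}\le\frac{\tr(\Pi_TN_j)}{\mu^2}\le\frac{2k\theta}{\mu^2}\le\frac12 .
\end{equation}
We prove $\|N_j\|\le2\theta$ by induction, starting from $N_0=0$. Let $1\le j\le k$ and assume the bound for $j-1$.

\smallskip
\emph{Step 1: the clusters containing a given set.} For $U\ne\emptyset$ define
\[
E(U)=\sum_{T\in\cT_j:\,T\supseteq U}w^{T\setminus U}.
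\]
Every $T\in\cT_j$ that is not a singleton can be written as $T_1\cup T_2$ with $T_1\sim T_2$ and $T_1,T_2\in\cT_{j-1}$. Fix one such splitting for each $T$.

If $U$ lies within one part, call that part $T_1$ and sum over $T_2$ first. By \eqref{eq:nbr} for $j-1$, these clusters contribute at most $E(U)/2$. If $U$ meets both parts, the splitting induces an unordered splitting of $U$ into two non-empty sets. Hence
\[
E(U)\le\mathbf 1_{\{|U|=1\}}+\frac12E(U)+\frac12\sum_{\emptyset\ne U'\subsetneq U}E(U')E(U\setminus U').
\]
This gives $E(\{i\})\le2$. Let $c_1=1$ and $c_a=\sum_{b=1}^{a-1}c_bc_{a-b}$ be the Catalan numbers, which satisfy $c_a\le4^a$. Induction on $a=|U|$ now gives $E(U)\le2^aa!\,c_a$. Since $E(U)=0$ for $|U|>k$, we obtain
\begin{equation}\label{eq:ext}
E(U)\le(8k)^{|U|}.
\end{equation}

\emph{Step 2: a test vector in the span of $\Psi_J$.} Let $v$ be a unit eigenvector of $N_j$ for the eigenvalue $\lambda=\|N_j\|$. Let $\delta$ be the indicator vector of $J$ and $\gamma=1/(16k^2)$. Define
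\[
u=\sum_{T\in\cT_j}\gamma^{|T|}\,\delta^T\,\Pi_Tv .
\]
Only sets $T\subseteq J$ contribute, so $\Pi_Ju=u$. Moreover $\E u=N_jv=\lambda v$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\lambda^2=\big(\E\ip{u}{\Pi_Jv}\big)^2\le\E\|\Pi_Jv\|^2\cdot\E\|u\|^2\le\theta\,\E\|u\|^2 .
\end{equation}
Expanding $\delta^T=\sum_{U\subseteq T}(\delta-q)^Uq^{T\setminus U}$ yields
\[
u=\sum_U(\delta-q)^U\gamma^{|U|}z_U,\qquad\text{where}\quad z_U=\sum_{T\in\cT_j:\,T\supseteq U}w^{T\setminus U}\,\Pi_Tv .
\]
The random variables $(\delta-q)^U$ are orthogonal, with second moments at most $q^U$. We have $z_\emptyset=\lambda v$, and for $U\neq\emptyset$ the Cauchy--Schwarz inequality gives
\[
\|z_U\|^2\le E(U)\sum_{T\in\cT_j:\,T\supseteq U}w^{T\setminus U}\|\Pi_Tv\|^2 .
\]
Using $q^U\gamma^{|U|}=w^U$ and \eqref{eq:ext}, we find
\[
\E\|u\|^2\le\lambda^2+\sum_{T\in\cT_j}w^T\|\Pi_Tv\|^2\sum_{\emptyset\ne U\subseteq T}(8k\gamma)^{|U|}
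\le\lambda^2+\lambda\Big[\Big(1+\frac1{2k}\Big)^k-1\Big]\le\lambda^2+\lambda .
\]
Together with \eqref{eq:cs} this shows $\lambda\le\theta/(1-\theta)\le2\theta$, which completes the induction.

The second claim follows from $\sum_{T\in\cT_k}w^T\le\sum_iw_iE(\{i\})$, with $j=k$. The third is \eqref{eq:nbr} for $j=k$.
\end{proof}

\subsection{From disjoint clusters to independent clusters}

The events $T\subseteq I$ are dependent when the sets $T$ overlap. The blocks of a partition are disjoint, however, and this allows a comparison with independent sampling. We use the splitting argument of van den Berg and Kesten \cite{bk}.

\begin{lemma}\label{lem:split}
Let $\cT$ be a family of subsets of $[K]$. Let $\mathfrak B$ be a collection of subfamilies of $\cT$, each consisting of pairwise disjoint sets. Let $I$ be a Poisson sample with probabilities $p$, and let $\cS$ contain each $T\in\cT$ independently with probability $p^T$. Then
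\[
\P\big(\exists\,\cF\in\mathfrak B:\ T\subseteq I\text{ for all }T\in\cF\big)\le\P\big(\exists\,\cF\in\mathfrak B:\ \cF\subseteq\cS\big).
\]
\end{lemma}

\begin{proof}
Attach a Bernoulli variable $\delta_{i,T}$ of mean $p_i$ to every pair $i\in T\in\cT$. Call $T$ present if $\delta_{i,T}=1$ for all $i\in T$, and consider the event that all members of some $\cF\in\mathfrak B$ are present. The left side is its probability when $\delta_{i,T}=\mathbf 1_{\{i\in I\}}$. The right side is its probability when all variables are independent.

We pass from the first model to the second one index $i$ at a time. Condition on the variables belonging to the other indices. By disjointness, each $\cF$ involves at most one variable $\delta_{i,T}$. So the event is impossible, or certain, or says that at least one of $n\ge1$ specified variables $\delta_{i,T}$ equals $1$. In the last case, making these variables independent changes its probability from $p_i$ to $1-(1-p_i)^n\ge p_i$.
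\end{proof}

\section{Application to sparse approximation}\label{sec:app}

We now turn Corollary~\ref{cor:main} into an algorithm. In this section $I$ is a rejective sample with probabilities $p$, so $|I|=S$, and $R$ is independent of $I$. A Poisson sample satisfies $|I|\le2S+\log(1/\eps)$ with probability at least $1-\eps$, and the same proofs apply with this bound on $|I|$.

\begin{definition}[Block pursuit with random start]
Given $\Phi$, a signal $y$ and a number of steps $m\ge1$, set $J_0=R$. For $t=0,\dots,m-1$,
\begin{align*}
&\text{find}\quad T_t\in\operatorname*{argmin}_{1\le|T|\le k}\|Q_{J_t\cup T}\,y\|\quad\text{and}\\
&\text{update}\quad J_{t+1}=J_t\cup T_t .
\end{align*}
Return $\hat y=P(\Phi_{J_m})y$ and a vector $\hat x$ supported on $J_m$ with $\Phi\hat x=\hat y$.
\end{definition}

For $k=1$ and $J_0=\emptyset$ this is Orthogonal Least Squares. The algorithm solves $O(mK^k)$ least squares problems. Its running time is therefore polynomial for fixed $k$ and quasi-polynomial for logarithmic $k$. The number of arithmetic operations does not depend on the conditioning of $\Phi$.

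\subsection{Approximation}

\begin{theorem}[Approximation]\label{thm:approx}
For every dictionary $\Phi$, the following holds with probability at least $1-3\eps$. For all $y\in\R^d$, all $m\ge1$ and all $f$ in the span of $\Phi_I$, block pursuit uses at most $3LS+km$ atoms and
\begin{equation}\label{eq:approx}
\|y-\hat y\|^2\le\|y-f\|^2+\frac{16S}{m}\|f\|^2 .
\end{equation}
In particular, $m\ge16S/\eta$ implies $\|\hat y\|^2\ge(1-\eta)\|P(\Phi_I)y\|^2$.
\end{theorem}

\begin{proof}
We work on the event of Corollary~\ref{cor:main} and follow the classical analysis of greedy algorithms \cite{bcdd}. Write $f=\Phi_Ix_I=\sum_{T\in\cF}f_T$ with $f_T=\Phi_Tx_T$. Set
\[
r_t=Q_{J_t}y,\qquad a_t=\|r_t\|^2-\|y-f\|^2 .
\]
For a block $T$, the vector $Q_{J_t}f_T$ lies in the range of the orthogonal projection $Q_{J_t}-Q_{J_t\cup T}$. By the greedy choice, $\|(Q_{J_t}-Q_{J_t\cup T})y\|^2\le a_t-a_{t+1}$. Since $R\subseteq J_t$, this gives
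\[
|\ip{r_t}{f_T}|=|\ip{y}{Q_{J_t}f_T}|\le\sqrt{a_t-a_{t+1}}\;\|Q_Rf_T\| .
\]
There are at most $S$ blocks, so \eqref{eq:key} implies $\sum_T\|Q_Rf_T\|\le2\sqrt S\|f\|$. Hence
\[
\frac{a_t}2\le\|r_t\|^2-\ip{r_t}{y-f}=\ip{r_t}{f}\le2\sqrt{S(a_t-a_{t+1})}\,\|f\| .
\]
If $a_m\le0$ there is nothing to prove. Otherwise $f\ne0$ and $a_0\ge\dots\ge a_m>0$, and
\[
\frac1{a_{t+1}}-\frac1{a_t}\ge\frac{a_t-a_{t+1}}{a_t^2}\ge\frac1{16S\|f\|^2}.
\]
Summing over $t<m$ proves \eqref{eq:approx}. For the last claim take $f=P(\Phi_I)y$.
\end{proof}

The classical bound has $(\sum_i|x_i|\,\|\phi_i\|)^2$ in place of $S\|f\|^2$. Because of cancellation, the first quantity can exceed the second by an arbitrarily large factor.

\subsection{Denoising and sparse regression}

We call a random vector $\xi$ \emph{$\sigma$-subgaussian} if $\E e^{\ip u\xi}\le e^{\sigma^2\|u\|^2/2}$ for all $u$. Set
\[
M:=LS+km\log K .
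\]

\begin{theorem}[Denoising]\label{thm:noise}
Let $\Phi$ be any matrix, and let $\xi$ be $\sigma$-subgaussian and independent of $(I,R)$. With probability at least $1-4\eps$, for all $f$ in the span of $\Phi_I$, block pursuit applied to $y=f+\xi$ satisfies
\[
\|\hat y-f\|^2\le\frac{32S}m\|f\|^2+C\sigma^2M .
\]
\end{theorem}

\begin{proof}
The error $h=\hat y-f$ lies in one of the subspaces
\begin{equation}\label{eq:spaces}
\operatorname{span}\Phi_{R\cup I\cup J},\qquad1\le|J|\le km .
\end{equation}
There are at most $K^{km}$ of them. On the event of Theorem~\ref{thm:approx}, each has dimension at most $n=3LS+S+km$. Let $Z$ be the largest norm of the projection of $\xi$ onto one of these subspaces. By \eqref{eq:approx},
\[
\|h\|^2=\|y-\hat y\|^2-\|\xi\|^2+2\ip\xi h\le\frac{16S}m\|f\|^2+2Z^2+\frac12\|h\|^2 .
\]
It remains to bound $Z$, and we may assume $\sigma>0$. For a fixed orthogonal projection $P$ of rank at most $n$ and an independent standard Gaussian vector $g$,
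\[
\E e^{\|P\xi\|^2/(4\sigma^2)}=\E e^{\ip{Pg}{\xi}/(\sqrt2\sigma)}\le\E e^{\|Pg\|^2/4}\le2^{n/2}.
\]
Condition on $(I,R)$. Markov's inequality and a union bound show that, with probability at least $1-\eps$,
\[
Z^2\le4\sigma^2\big(n+km\log K+\log(1/\eps)\big)\le C\sigma^2M. \qedhere
\]
\end{proof}

\begin{remark}
In regression, $\Phi$ is the design and $d$ is the number of samples. Take the normalisation $\|f\|^2\le d$ of \cite{cms} and choose $m=\lceil\sqrt{Sd/(\sigma^2k\log K)}\,\rceil$. Then
\[
\frac1d\|\hat y-f\|^2\le C\Big(\frac{\sigma^2LS}{d}+\sigma\sqrt{\frac{kS\log K}{d}}\Big).
\]
So the prediction error is at most $\eta$ once
\[
d\ge C\sigma^2S\Big(\frac{k^8\log^3(K/\eps)\,(S/\eps)^{1/k}}{\eta}+\frac{k\log K}{\eta^2}\Big).
\]
This is the bound to compare with \eqref{eq:cms}. It is subquadratic in $S$ already for $k=2$.
\end{remark}

\subsection{Compressed sensing}

Let $\Gamma\in\R^{N\times d}$ have independent standard Gaussian entries, and suppose that we observe $y=\Gamma\Phi x+\xi$. We run block pursuit with the dictionary $X=\Gamma\Phi$. The rows of $X$ are independent Gaussian vectors with covariance $\Phi^*\Phi$, and the algorithm does not need $\Phi$ itself. So this setting includes regression with a Gaussian design of arbitrary unknown covariance.

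\begin{theorem}[Compressed sensing]\label{thm:cs}
Let $\Phi$ be any dictionary, $\eta\in(0,1)$ and $m=\lceil128S/\eta\rceil$. Let $\xi$ be $\sigma$-subgaussian, and let $\Gamma,\xi,I,R$ be independent. If $N\ge CM$, then with probability at least $1-5\eps$, for all $x$ supported on $I$,
\[
\|\Phi\hat x-\Phi x\|^2\le\eta\|\Phi x\|^2+\frac{C\sigma^2M}{N}.
\]
\end{theorem}

\begin{proof}
On a fixed subspace of dimension $n\le N$, the singular values of $\Gamma$ lie within $\sqrt n+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$ \cite{ds}. Condition on $(I,R)$ with $|R|\le3LS$, and apply this to the subspaces \eqref{eq:spaces} with $t^2=2\log(2K^{km}/\eps)$. For $N\ge CM$ we get, with probability at least $1-\eps$,
\[
\frac N2\|h\|^2\le\|\Gamma h\|^2\le2N\|h\|^2
\]
for all $h$ in these subspaces. This includes $h=\Phi x$ and $h=\Phi(\hat x-x)$. Theorem~\ref{thm:noise}, applied to $X$ conditionally on $\Gamma$, now gives
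\[
\|\Phi(\hat x-x)\|^2\le\frac2N\Big(\frac{32S}m\|Xx\|^2+C\sigma^2M\Big)\le\frac{128S}m\|\Phi x\|^2+\frac{2C\sigma^2M}N. \qedhere
\]
\end{proof}

No decoder can give such a guarantee when $N<\operatorname{rank}\Phi_I$, even for $\sigma=0$. Indeed, some $f\neq0$ in the span of $\Phi_I$ then has the same measurements as $-f$. For fixed accuracy, Theorem~\ref{thm:cs} thus comes arbitrarily close to the optimal exponent of $S$ in polynomial time, and attains it in quasi-polynomial time.

\section{Preconditioning}\label{sec:pre}

It remains to construct the preconditioner. Ruetz and Schnass \cite{rs} multiply $\Phi$ by $(\sum_ip_i\phi_i\phi_i^*)^{-1/2}$ and renormalise, with the aim of spreading out the single atoms. Lemma~\ref{lem:cluster} requires us to spread out the span of a random support.

We do this with a regularised form of radial isotropic position. That position goes back to Barthe \cite{barthe} and Forster \cite{forster}, and its version for subspaces belongs to the theory of Brascamp--Lieb inequalities \cite{bcct}. The regularisation makes the preconditioner a contraction and limits how much it discards.

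\begin{lemma}[Balancing]\label{lem:balance}
Let $\Phi$ have linearly independent columns and let $G=\Phi^*\Phi$. Let $\theta\in(0,1]$, and let $J$ be a Poisson sample with probabilities $q_i\le\theta/2$. There is a symmetric positive definite $\Psi\in\R^{K\times K}$ with
\begin{equation}\label{eq:fix}
\theta^{-1}\,\E P(\Psi_J)+\Psi G^{-1}\Psi=\Id .
\end{equation}
In particular, $\|\E P(\Psi_J)\|\le\theta$ and $\|\Psi x\|\le\|\Phi x\|$ for all $x$.
\end{lemma}

\begin{proof}
For positive definite $B$ consider
\[
F(B)=\tr(G^{-1}B)-\log\det B+\theta^{-1}\,\E\log\det B_{J,J},
\]
where the empty determinant is $1$. Let $b_i$ be the squared distance of the $i$-th column of $B^{1/2}$ from the span of the preceding columns. Then $0<b_i\le\tr B$, and Gram--Schmidt orthogonalisation shows that $\det B=\prod_ib_i$ and $\det B_{J,J}\ge\prod_{i\in J}b_i$. Write $\log_+=\max\{\log,0\}$. Since $1-q_i/\theta\in[1/2,1]$,
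\[
F(B)\ge\frac{\tr B}{\|G\|}-\sum_i\Big(1-\frac{q_i}\theta\Big)\log b_i
\ge\frac{\tr B}{\|G\|}-K\log_+\tr B+\frac12\log_+\frac1{\min_ib_i}.
\]
On a sublevel set of $F$, the trace is therefore bounded above and the determinant is bounded away from zero. So $F$ attains its minimum at some positive definite $B$. There its gradient vanishes:
\[
G^{-1}-B^{-1}+\theta^{-1}\,\E\big[\Id_J(B_{J,J})^{-1}\Id_J^*\big]=0 .
\]
Multiply on both sides by $\Psi=B^{1/2}$. As $\Psi\Id_J=\Psi_J$ and $B_{J,J}=\Psi_J^*\Psi_J$, we obtain \eqref{eq:fix}.

Both terms on the left of \eqref{eq:fix} are positive semidefinite. Hence $\E P(\Psi_J)\preceq\theta\Id$ and $\Psi G^{-1}\Psi\preceq\Id$. The latter is equivalent to $\Psi^2\preceq G$.
\end{proof}

Equation \eqref{eq:fix} says that a direction is strongly contracted only if a random support covers about a fraction $\theta$ of it on average. A union of somewhat more than $1/\theta$ random supports should therefore cover all such directions. The proof of this follows the analysis of ridge leverage score sampling \cite{am}. It uses the lower tail of the matrix Chernoff inequality \cite{tr12}: if $Y_1,\dots,Y_n$ are independent positive semidefinite $K\times K$ matrices with $\|Y_l\|\le b$ and $\sum_l\E Y_l=a\Id$, then
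\begin{equation}\label{eq:chernoff}
\P\Big(\lambda_{\min}\Big(\sum_lY_l\Big)\le\frac a2\Big)\le Ke^{-a/(8b)} .
\end{equation}

\begin{lemma}[Random projection]\label{lem:proj}
In the setting of Lemma~\ref{lem:balance}, let $R'$ be the union of $n$ independent copies $J_1,\dots,J_n$ of $J$. With probability at least $1-Ke^{-n\theta/16}$,
\[
\|Q_{R'}\Phi x\|^2\le2\|\Psi x\|^2\qquad\text{for all }x\in\R^K .
\]
\end{lemma}

\begin{proof}
Let $D=\Psi G^{-1}\Psi$ and $Y_l=P(\Psi_{J_l})+\theta D$. Then $\|Y_l\|\le2$, and $\E Y_l=\theta\Id$ by \eqref{eq:fix}. By \eqref{eq:chernoff}, we have $\sum_lY_l\succeq\frac{n\theta}2\Id$ with the stated probability. On this event, every $z$ orthogonal to the columns of $\Psi_{R'}$ satisfies $\ip z{Dz}\ge\|z\|^2/2$.

Given $x$, put $h=Q_{R'}\Phi x$ and $z=\Psi^{-1}\Phi^*h$. Then $\Psi_{R'}^*z=\Phi_{R'}^*h=0$. Since $h$ lies in the column span of $\Phi$, we also have $\ip z{Dz}=\ip h{\Phi G^{-1}\Phi^*h}=\|h\|^2$. So $\|z\|^2\le2\|h\|^2$, and
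\[
\|h\|^2=\ip h{\Phi x}=\ip z{\Psi x}\le\sqrt2\,\|h\|\,\|\Psi x\|. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that the ill-conditioning of a random subdictionary has only two sources. One is a subspace of dimension not much larger than $S$, which random atoms remove. The other is cancellation within small groups of atoms, which a search over $k$-tuples resolves. Hence, at any fixed accuracy, a random support is enough to make sparse approximation, regression and compressed sensing tractable at nearly linear cost in $S$, for every dictionary.

Two limitations remain. First, the number of atoms in Theorem~\ref{thm:approx} grows like $1/\eta$, and accordingly our regression bound grows like $1/\eta^2$, where exhaustive search achieves $1/\eta$. We do not know whether a number of atoms logarithmic in $1/\eta$ is compatible with nearly linear dependence on $S$. Our results therefore complement the exact recovery theorems for incoherent dictionaries and do not imply them.

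Second, we obtain a polylogarithmic overhead only in quasi-polynomial time. Proposition~\ref{prop:sharp} shows that large blocks do occur, but it does not rule out a faster way of finding them. We have not tried to optimise the powers of $k$ and of the logarithm in \eqref{eq:L}.

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app}

We use two results of Ruetz and Schnass. The first is the Poisson version of their main tail bound, and the second is their Poissonisation lemma.

\begin{theorem}[\cite{rs}]\label{thm:rs}
There is an absolute constant $C_0\ge1$ with the following property. Let $H\in\R^{n\times n}$ have zero diagonal, let $\cS\subseteq[n]$ be a Poisson sample with probabilities $\pi$, and let $W=\operatorname{diag}(\sqrt{\pi_i})$. Suppose that the entries of $H$ have modulus at most $\mu$, and that the rows of $HW$ and the columns of $WH$ have squared norm at most $\nu$. Then for $r\ge2e^2\|WHW\|$,
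\[
\P\big(\|H_{\cS,\cS}\|\ge r\big)\le C_0\,n\exp\Big(-\min\Big\{\frac{r^2}{4e^2\nu},\frac r{2\mu}\Big\}\Big).
\]
\end{theorem}

\begin{lemma}[\cite{rs}]\label{lem:rs}
If a family of subsets of $[K]$ is closed under taking supersets, then its probability under rejective sampling is at most twice its probability under Poisson sampling with the same $p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose
\begin{gather*}
\ell=\log\frac{4C_0k^2K^k}{\eps},\qquad\mu=\frac1{4k\ell},\qquad\theta=\frac{\mu^2}{250k},\qquad n=\Big\lceil\frac{16\ell}\theta\Big\rceil,\\
\rho=\Big(\frac{4S}\eps\Big)^{1/k},\qquad w=\rho p,\qquad q=16k^2w .
\end{gather*}
We have $\ell\le Ck\log(K/\eps)$ and $n\le Ck^3\ell^3$. So for $C_1$ large enough, $L\ge16k^2\rho n$, and thus $Lp_i\ge nq_i$ for all $i$.

If $I$ has a $k$-partition satisfying \eqref{eq:block}, then so does every subset of $I$. By Lemma~\ref{lem:rs} it therefore suffices to prove (a) for Poisson sampling, with failure probability $\eps/2$.

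In Steps 1 to 3 we assume that the columns of $\Phi$ are linearly independent and that $q_i\le\theta/2$ for all $i$. These steps use $K$ and $S$ only as upper bounds on the number of atoms and on $\sum_ip_i$. Step 4 removes the two assumptions.

\medskip
\emph{Step 1: the preconditioner and part (b).} Take $\Psi$ from Lemma~\ref{lem:balance} and put $A=\Psi\Phi^\dagger$, where $\Phi^\dagger$ is the pseudo-inverse. Then $A\Phi=\Psi$ and $\|A\|\le1$. The set $R'$ of Lemma~\ref{lem:proj} is a Poisson sample with probabilities $1-(1-q_i)^n\le\min\{1,Lp_i\}$. It can thus be coupled with $R$ so that $R'\subseteq R$. Since $Ke^{-n\theta/16}\le Ke^{-\ell}\le\eps$, part (b) follows.

\medskip
\emph{Step 2: the partition.} Define clusters for $\Psi$ and the threshold $\mu$ as in Definition~\ref{def:cluster}. The hypotheses of Lemma~\ref{lem:cluster} hold. Start with the partition of $I$ into singletons. As long as there are two colliding blocks whose union has at most $k$ elements, merge them. The result is a $k$-partition $\cF\subseteq\cT_k$ of $I$.

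If two blocks of $\cF$ still collide, then $I$ contains clusters $T\sim T'$ in $\cT_k$ with $|T|+|T'|\ge k+1$. Colliding sets are disjoint, and $p=w/\rho$ with $\rho\ge1$. By Lemma~\ref{lem:cluster}, this event has probability at most
\[
\rho^{-(k+1)}\sum_{T\in\cT_k}w^T\sum_{T'\in\cT_k:\,T'\sim T}w^{T'}\le\rho^{-(k+1)}\sum_iw_i\le S\rho^{-k}=\frac\eps4 .
\]

\emph{Step 3: from pairs of blocks to all blocks.} Let $\mathfrak B$ be the collection of all families $\cF\subseteq\cT_k$ of pairwise disjoint, pairwise non-colliding clusters for which there are vectors $g_T$ in the span of $\Psi_T$ with
\begin{equation}\label{eq:bad}
\bigg|\,\Big\|\sum_{T\in\cF}g_T\Big\|^2-\sum_{T\in\cF}\|g_T\|^2\bigg|>\frac12\sum_{T\in\cF}\|g_T\|^2 .
\end{equation}
Let $\cS$ contain each $T\in\cT_k$ independently with probability $p^T$. By Step 2 and Lemma~\ref{lem:split}, part (a) follows once we show that $\cS$ contains a member of $\mathfrak B$ with probability at most $\eps/4$.

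For $T\in\cT_k$ let $u_{T,1},\dots,u_{T,k}$ be an orthonormal basis of the span of $\Psi_T$, padded with zero vectors. For $a\in[k]$ let $U_a$ be the matrix with columns $u_{T,a}$, $T\in\cT_k$, and let $W=\operatorname{diag}(\sqrt{p^T})$. Since $p^T\le w^T$, Lemma~\ref{lem:cluster} gives
\begin{equation}\label{eq:UW}
\|U_aW\|^2=\Big\|\sum_Tp^Tu_{T,a}u_{T,a}^*\Big\|\le\Big\|\sum_Tw^T\Pi_T\Big\|\le2\theta .
\end{equation}
Fix $a,b\in[k]$ and put $B=U_a^*U_b$. Let $H^{ab}$ be obtained from $B$ by setting to zero the diagonal and all entries of modulus greater than $\mu$. By \eqref{eq:UW},
\[
\|WBW\|\le2\theta,\qquad\max_T\sum_{T'}p^{T'}B_{T,T'}^2\le2\theta,\qquad\max_{T'}\sum_{T}p^{T}B_{T,T'}^2\le2\theta .
\]
So Theorem~\ref{thm:rs} applies to $H^{ab}$ with $\nu=2\theta$, and it remains to bound $\|WH^{ab}W\|$.

Let $B'$ consist of the entries of $B$ of modulus greater than $\mu$. Then $|B'_{T,T'}|\le B_{T,T'}^2/\mu$. For unit vectors $s,t$, the Cauchy--Schwarz inequality gives
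\[
|\ip s{WB'Wt}|\le\Big(\sum_{T,T'}s_T^2\,p^{T'}|B'_{T,T'}|\Big)^{1/2}\Big(\sum_{T,T'}t_{T'}^2\,p^{T}|B'_{T,T'}|\Big)^{1/2}\le\frac{2\theta}\mu .
\]
Deleting the diagonal of a matrix at most doubles its norm. Therefore
\[
\|WH^{ab}W\|\le2\|W(B-B')W\|\le\frac{8\theta}\mu .
\]
Take $r=1/(2k)$. Our choice of parameters ensures
\[
2e^2\cdot\frac{8\theta}\mu\le r,\qquad\frac{r^2}{8e^2\theta}\ge\ell,\qquad\frac r{2\mu}=\ell .
\]
Since $|\cT_k|\le K^k$, Theorem~\ref{thm:rs} and a union bound show that
\begin{equation}\label{eq:Hab}
\|H^{ab}_{\cS,\cS}\|\le\frac1{2k}\qquad\text{for all }a,b\in[k],
\end{equation}
except with probability $k^2C_0K^ke^{-\ell}=\eps/4$.

Assume \eqref{eq:Hab}, and let $\cF\subseteq\cS$ consist of pairwise disjoint, non-colliding clusters. For distinct $T,T'\in\cF$ we have $|\ip{u_{T,a}}{u_{T',b}}|\le\|\Pi_T\Pi_{T'}\|\le\mu$, so this inner product equals $H^{ab}_{T,T'}$. Write $g_T=\sum_ac_{T,a}u_{T,a}$, with zero coefficients on the padding, and let $c_a=(c_{T,a})_{T\in\cF}$. The left side of \eqref{eq:bad} equals
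\[
\Big|\sum_{a,b}\ip{c_a}{H^{ab}_{\cF,\cF}\,c_b}\Big|\le\frac1{2k}\Big(\sum_a\|c_a\|\Big)^2\le\frac12\sum_a\|c_a\|^2=\frac12\sum_{T\in\cF}\|g_T\|^2 .
\]
Hence $\cF\notin\mathfrak B$, which proves (a).

\medskip
\emph{Step 4: removing the assumptions.} First let $\Phi$ be arbitrary, still with all $q_i\le\theta/2$. For $\tau>0$, apply Steps 1 to 3 to
\[
\Phi^{(\tau)}=\begin{pmatrix}\Phi\\ \tau\Id\end{pmatrix},
\]
whose columns are linearly independent. We obtain matrices $\Psi^{(\tau)}$ with $\|\Psi^{(\tau)}x\|^2\le\|\Phi x\|^2+\tau^2\|x\|^2$. The quantity $\|Q_R\Phi x\|$ is the minimum of $\|\Phi(x+z)\|$ over all $z$ supported on $R$, so it is at most the corresponding quantity for $\Phi^{(\tau)}$. Thus (a) and (b) hold with $\Psi^{(\tau)}$ in place of $A\Phi$.

There are only finitely many sets and partitions. So we can choose a sequence $\tau\to0$ along which $\Psi^{(\tau)}$ converges to some $\Psi$, while the sets $R$ satisfying \eqref{eq:dom} and the pairs $(I,\cF)$ satisfying \eqref{eq:block} stay the same. Both inequalities pass to the limit, and $\|\Psi x\|\le\|\Phi x\|$ for all $x$. Hence $A=\Psi\Phi^\dagger$ satisfies $A\Phi=\Psi$ and $\|A\|\le1$.

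Finally let $p$ be arbitrary, and let $R_0=\{i:q_i>\theta/2\}$. For $i\in R_0$ we have $Lp_i\ge nq_i>1$, so $R_0\subseteq R$ almost surely. If $R_0=[K]$, take $A=0$. Otherwise apply what we have proved to the atoms $Q_{R_0}\phi_i$, $i\notin R_0$, obtaining a matrix $A'$, and set $A=A'Q_{R_0}$.

The atoms in $R_0$ are annihilated by $A$, so they can be added to the partition as singletons. This gives (a). The projection $Q_R$ is $Q_{R_0}$ followed by the projection onto the orthogonal complement of the vectors $Q_{R_0}\phi_i$, $i\in R\setminus R_0$. This gives (b).
\end{proof}

\end{document}
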